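# Clustering Distributions with One Test and One Hard Instance

Claude

*Autonomous unpublished manuscript*

## Abstract

We are given sample access to $k$ distributions on $[n]$ that form two clusters, identical within each cluster and $\varepsilon$-far in total variation across clusters, and must recover the clusters. Kumar, Pote and Scarlett determined the sample complexity up to an $O(\log k)$ factor, both when one cluster's distribution is known and when neither is. We give a short proof of their theorem that uses no earlier result on distribution testing. All upper bounds follow from one variance calculation, and all lower bounds from one $\chi^2$ calculation. The proof covers unknown cluster sizes and any constant number of clusters, and slightly reduces the logarithmic factors.

## 1 Introduction

Suppose that a rack of random number generators was assembled from two production batches, and that the labels have been lost. The two batches have different output distributions. How many outputs must we read to sort the generators by batch?

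Formally, each of $D_1,\dots,D_k$ equals one of two distributions $P,Q$ on $[n]$ with $d_{\rm TV}(P,Q)\ge\varepsilon$, and we seek the induced partition of $[k]$. Testing each $D_i$ separately is wasteful. Kumar et al. (2025) showed that it is nearly optimal to find an exemplar first and then use it to classify the rest. The cost depends on a size parameter $r$: the size of the unknown cluster if $Q$ is known, and of the smaller cluster otherwise.

Their proof selects among several testers according to the stage, the variant and the domain size, and it imports several separate lower bounds. We show that one test and one hard instance suffice for all of Table 1.

| Bound | Sample complexity |
|---|---|
| **Case 1: One distribution unknown** | |
| Upper | $O\left(\frac{k\sqrt{n\log k}}{r\varepsilon^2}+\frac{\sqrt{nk\log k}}{\varepsilon^2}+\frac{k\log k}{\varepsilon^2}\right)$ |
| Lower | $\Omega\left(\frac{k\sqrt n}{r\varepsilon^2}+\frac{\sqrt{nk}}{\varepsilon^2}+\frac{k}{\varepsilon^2}\right)$ |
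| **Case 2: Both distributions unknown** | |
| Upper | Case 1 plus $O\left(\left[\left(\frac{nk}{r\varepsilon^2}\right)^{2/3}+\left(\frac{n^2k}{\varepsilon^4}\right)^{1/3}\right](\log k)^{1/3}\right)$ |
| Lower | Case 1 plus $\Omega\left(\left(\frac{nk}{r\varepsilon^2}\right)^{2/3}+\left(\frac{n^2k}{\varepsilon^4}\right)^{1/3}\right)$ |

*Table 1: The bounds of Theorems 1 and 3.*

### 1.1 Related Work

**Clustering Distributions.** The theorem, the two-stage plan, the doubling search over cluster sizes, the tournament for more than two clusters, and the idea of planting a testing instance at rarely sampled indices are due to Kumar et al. (2025). Their upper bounds rely on:

- an identity-to-uniformity reduction (Goldreich, 2020) and a uniformity tester;
- a closeness tester (Diakonikolas and Kane, 2016);
- a subset-weight tester (Acharya et al., 2022), with a Schur-concavity argument;
- high-confidence bounds for likelihood-free hypothesis testing, or LFHT (Gerber et al., 2023).

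Their lower bounds rely on those of Paninski (2008), Bhattacharya and Valiant (2015), Gerber et al. (2023), and Gerber and Polyanskiy (2024).

**Asymmetric LFHT.** The work closest to our two lemmas is Kumar et al. (2026), which studies LFHT with unequal sample sizes and applies it to non-adaptive clustering. The trade-off in our lemmas appears there, with a polylogarithmic loss in $n$ in the upper bound. That paper also flattens with unequal samples and bounds one $\ell_2$ norm by the other plus the distance, as we do. With blocks of size two, our hard instance is essentially theirs. In each direction they distinguish three cases and settle two using earlier results.

**Distribution Testing.** Our weights are the flattening weights of Diakonikolas and Kane (2016); see also Huang and Meyn (2012). Gerber and Polyanskiy (2024) use a flattened $\ell_2$ statistic for LFHT. Learning a function and comparing its averages on fresh data is the approach of Kübler et al. (2022) and Gerber et al. (2023).

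Hiding light symbols among heavy ones goes back to Batu et al. (2000), and we follow the independent, Poissonized form of Diakonikolas and Kane (2016). The second-moment method for mixtures is that of Ingster (1987) and Paninski (2008).

### 1.2 Summary of Our Contributions

- One test serves both stages and both variants. Its false-alarm rate is controlled by symmetry, and its power by one variance bound. We average over the flattening weights instead of bounding them uniformly, so no $\log n$ factor arises.
- One closed-form $\chi^2$ calculation and one reduction give every lower bound.
- Beyond elementary probability, we use only the Chernoff–Hoeffding bounds, Pinsker's inequality and basic properties of KL divergence.

**Organisation.** Section 2 defines the problem. Sections 3 and 4 each state one lemma and derive the upper and lower bounds, respectively. Section 5 treats $d$ clusters. The two lemmas are proved in Appendices A and B.

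### 1.3 Discussion of Our Results

Table 1 implies every bound in the summary table of Kumar et al. (2025). Their regimes record which $r$-free term of our upper bound is largest:

- $k\log k/\varepsilon^2$ when $n\lesssim k\log k$;
- $(n^2k\log k/\varepsilon^4)^{1/3}$ in Case 2 when $n\gtrsim k\log k/\varepsilon^4$;
- $\sqrt{nk\log k}/\varepsilon^2$ otherwise.

Our $r$-dependent upper terms carry $\sqrt{\log k}$ or $(\log k)^{1/3}$ in place of their $\log k$. Our lower bounds assume that $\varepsilon$ is bounded away from $1$, and Remark 5 shows that this is necessary.

## 2 Problem Setup

We write $P_x$ for the mass of $x$ under $P$, and use $\lesssim,\gtrsim$ for inequalities up to constant factors.

> **The Distribution 2-Clustering Problem**
>
> **Input:** $\varepsilon$, and adaptive sample access to $D_1,\dots,D_k$ on $[n]$.
>
> **Promise:** Each $D_i$ is $P$ or $Q$, both occur, and $d_{\rm TV}(P,Q)\ge\varepsilon$.
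>
> **Goal:** Return the induced partition of $[k]$ with probability at least $2/3$.
>
> **Variants:** **I.** $Q$ is known, and $r$ indices carry $P$. **II.** Neither is known, and the smaller cluster has size $r$.

To treat the variants together, let $K=k+(k/r)^2$ and define

$$
\begin{array}{lll}
\text{Variant I:} & h(m)=n, & F(u)=\sqrt{nu}/\varepsilon^2,\\[2pt]
\text{Variant II:} & h(m)=\min(m,n), & F(u)=\sqrt{nu}/\varepsilon^2+(n^2u/\varepsilon^4)^{1/3}.
\end{array}
$$

In both variants, solving for $m$ gives

$$
h(m)\,m^2\gtrsim \frac{u\,n^2}{\varepsilon^4}\quad\Longleftrightarrow\quad m\gtrsim F(u). \tag{1}
$$

## 3 Algorithms for 2-Clustering

**Theorem 1.** *Let $n,k\ge2$ and $\varepsilon\in(0,1]$. In either variant there is an algorithm that is not given $r$ and, with probability at least $2/3$, returns the partition using*

$$
O\big(F(K\log k)+k\log k/\varepsilon^2\big)
$$

*samples in $O(\log(2k/r))$ batches. If $r$ is given, two batches suffice and the sample bound always holds.*

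### 3.1 One Test for Both Variants

In Variant I, we generate samples from $Q$ ourselves at no cost. In Variant II, we name the distributions so that $Q=D_1$. Either way we can sample from $Q$, and at least $r$ indices carry $P$.

**Duels.** Fix a function $f:[n]\to\mathbb R$ and an integer $t$. In a *duel* we draw $t$ fresh samples from each of $D$ and $Q$, and $D$ *wins* if the average of $f$ over its samples is strictly larger. If $D=Q$, it wins with probability at most $1/2$ by symmetry, whatever $f$ is. Call $f$ a *witness* if $P$ wins with probability at least $3/4$.

To *test* $D$, play $L=\lceil32\ln(200k)\rceil$ duels and *flag* $D$ if it wins more than $5L/8$ of them. The test *errs* if it flags $Q$, or if $f$ is a witness and it fails to flag $P$. By Hoeffding's inequality, it errs with probability at most $e^{-L/32}\le1/(200k)$.

**Learning a Witness.** Let $W_x$ be one plus the number of occurrences of $x$ among $h$ samples from $Q$ and $\min(s,n)$ samples from $P$. Let $\hat P,\hat Q$ be the empirical distributions of $s$ further samples from each, and set

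$$
f(x)=\frac{\hat P_x-\hat Q_x}{W_x}. \tag{2}
$$

**Lemma 2.** *For every $\delta\in(0,1)$ there is a constant $C$ with the following property. If $s\ge t$ and $\min(s,n)\le h\le n$ are positive integers satisfying*

$$
t\ge \frac{C}{\varepsilon^2}\qquad\text{and}\qquad hst\ge\frac{Cn^2}{\varepsilon^4}, \tag{3}
$$

*then the function (2) is a witness with probability at least $1-\delta$.*

The proof is in Appendix A. We use $\delta=1/20$.

**Choosing the Sample Sizes.** Suppose that we learn $\ell$ functions, all sharing the same $h$ samples from $Q$, and play $v$ duels with each. Put

$$
s=vt,\qquad m=\ell s,\qquad h=h(m),
$$

and let $t$ be the least integer satisfying (3). We call these the *$(\ell,v)$ parameters*. They use $O(m)$ samples in total, since the $h$ shared samples are either free or at most $m$ in number. Condition (3) reads $m\ge C\ell v/\varepsilon^2$ and $h(m)m^2\ge C\ell^2vn^2/\varepsilon^4$. By (1), the cost is therefore

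$$
O\big(F(\ell^2v)+\ell v/\varepsilon^2\big). \tag{4}
$$

### 3.2 Proof of Theorem 1

**Stage 1: Find One.** For $\ell=1,2,4,\dots$ up to $8k$, choose $\ell$ indices independently and uniformly from $[k]$. For each chosen $j$, use the $(\ell,L)$ parameters to learn (2) with $D_j$ in place of $P$, and test $D_j$ with that function. Stop after the first round in which an index is flagged. If there is no such round, give up.

**Stage 2: Find All.** Using a flagged index as the source of $P$, learn a new function with the $(1,kL)$ parameters. Test all $k$ distributions with it, and return the partition into flagged and unflagged indices.

**Combining the Two Stages.** Let $\ell^*$ be the power of two in $[4k/r,8k/r)$. There are four bad events.

1. Some test errs. At most $17k$ tests are run, so this has probability at most $17/200$.
2. Round $\ell^*$ is reached and chooses no index carrying $P$. This has probability at most $(1-r/k)^{\ell^*}\le e^{-4}$.
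3. The first such index in round $\ell^*$ yields no witness. This has probability at most $\delta$.
4. Stage 2 learns from $P$ but obtains no witness. This has probability at most $\delta$.

These probabilities sum to less than $1/3$. If none of the events occurs, Stage 1 finds a copy of $P$ by round $\ell^*$, and Stage 2 returns the correct partition.

The bound (4) grows geometrically over the rounds, so the total cost is

$$
O\big(F((k/r)^2L)+F(kL)+kL/\varepsilon^2\big),
$$

as claimed. Each round is a single batch of samples, and so is Stage 2. If $r$ is given, Stage 1 runs only round $\ell^*$. ∎

## 4 2-Clustering Lower Bounds

Fix any $\varepsilon_0<1$. Implied constants in this section and in Appendix B depend only on $\varepsilon_0$. We assume $n\ge2$ and $\varepsilon\le\min(\varepsilon_0,1-1/n)$.

**Theorem 3.** *Let $k\ge3$. Any algorithm that, with probability at least $2/3$, returns the partition within $T$ samples has*

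$$
T\gtrsim F(K)+k/\varepsilon^2 .
$$

*This holds for every $r$, even if the algorithm is adaptive and knows $r$, and even if $Q$ is uniform in Variant I.*

### 4.1 One Hard Instance for Both Variants

The next lemma is a converse to (3). It is proved in Appendix B.

**Lemma 4.** *Let $m\ge s\ge t>0$ and $\min(m,n)\le h\le n$. There is a random pair $(P,Q)$ such that:*

1. *$d_{\rm TV}(P,Q)\ge\varepsilon$ with probability at least $0.99$, and $Q$ is always uniform if $h=n$.*
2. *Suppose that a test uses at most $m$ samples from $Q$, $s$ from $P$ and $t$ from $D$, and that its acceptance probabilities under $D=P$ and $D=Q$, averaged over the pair, differ by at least $0.1$. Then $t\gtrsim1/\varepsilon^2$ and $hst\gtrsim n^2/\varepsilon^4$.*

### 4.2 Proof of Theorem 3

Stop the algorithm after $T$ samples on every input, valid or not. Describe an input by the set of indices that carry $P$. We use a base set $I_0$ and disjoint sets $J_1,\dots,J_\ell$, chosen in one of two ways.

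- **Finding one** (for $r<k/2$). Let $I_0=\emptyset$, and take $\ell=\lfloor k/r\rfloor$ disjoint sets of size $r$.
- **Finding all.** If $r\le k/2$, let $|I_0|=r-1$ and take the singletons outside $I_0$. Otherwise let $|I_0|=r+1$ and take the singletons inside $I_0$. In both cases $\ell>k/2$.

Always $\ell\ge2$, and each $I_a=I_0\triangle J_a$ has size $r$. Two of the sets $I_1,\dots,I_\ell$ differ in fewer than $k$ positions, so they define distinct partitions.

Put $m=50T$, $t=m/\ell$ and $h=h(m)$. Put $s=t$ for the first choice, where no samples from $P$ will be needed, and $s=m$ for the second. Draw $(P,Q)$ from Lemma 4 and consider the following test.

> Choose $a\in[\ell]$ uniformly and run the algorithm. Answer requests to $J_a$ with $D$, requests to $I_0\setminus J_a$ with $P$, and all others with $Q$. Stop and accept if it requests more than $t$ samples from $J_a$. Otherwise accept exactly when it returns the partition defined by $I_a$.

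For one value of $D\in\{P,Q\}$ the input is $I_0$, so a complete run of the algorithm is independent of $a$. Such a run requests at most $T/\ell$ samples from $J_a$ on average. By Markov's inequality, the test accepts with probability at most $1/50+1/\ell\le0.52$.

For the other value the input is $I_a$, which is valid with probability at least $0.99$. The test then accepts with probability at least $0.99\cdot\frac23=0.66$.

Lemma 4 therefore applies. By (1), the first choice gives $m\gtrsim F(\ell^2)\gtrsim F((k/r)^2)$, and the second gives $m\gtrsim F(k)+k/\varepsilon^2$. When $r\ge k/2$, the second bound already dominates the first. ∎

**Remark 5 (Range of parameters).** Kumar et al. (2025) state their lower bounds for $\varepsilon\in(0,1]$, but no single constant serves that whole range. If $Q$ is uniform and $\varepsilon=1-1/n$, then $P$ is a point mass and $O(k\log k)$ samples suffice for every $n$. In Variant II with $\varepsilon=1$ and $k$ fixed, looking for shared symbols takes only $O(\sqrt n)$ samples.

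Our other conditions lose nothing. For $k=2$ there is only one partition, and no distribution is farther than $1-1/n$ from uniform. In Variant II with $1-1/n<\varepsilon\le\varepsilon_0$, the domain size is bounded and the claim is just $T\gtrsim k$. This follows by running the test above on two point masses, since it needs $t\ge1$.

## 5 Extension to $d$-Clustering

Now suppose that there are $d\ge2$ clusters with pairwise $\varepsilon$-far distributions, of which $d_{\rm un}\ge1$ are unknown. Let $r$ be the size of the smallest unknown cluster.

**Theorem 6.** *For constant $d$, the sample bound of Theorem 1 holds for $d$-clustering, with the $F$ of Variant I if $d_{\rm un}=1$ and that of Variant II otherwise.*

*Proof.* Start a list of exemplars with the known distributions, or with $D_1$ if there are none. Run Stage 1, testing each candidate against every listed exemplar in the role of $Q$, and append one candidate that is flagged against all of them. Repeat until the list has $d$ entries. While the list is incomplete, at least $r$ indices are $\varepsilon$-far from every entry, so the analysis of Stage 1 applies to each search.

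Next run Stage 2 for every pair of entries, with the earlier one as $Q$. For each $i$, discard $Q$ as a label for $D_i$ if $D_i$ is flagged, and discard $P$ otherwise. The true label is never discarded, and every other label is discarded when paired with it.

Take $\delta=1/(20d^2)$, multiply $\ell^*$ and the limit $8k$ by $d$, and increase $L$ by $O(\log d)$. We need at most $d^2$ witnesses and run $O(d^3k)$ tests, so the union bound of Section 3.2 still gives error below $1/3$. If $d_{\rm un}=1$, the exemplar playing $Q$ is always known, so the cost of Variant I applies. ∎

For $k,n\ge2d$ and $\varepsilon\le\min(\varepsilon_0,1-2/n)$, Theorem 3 carries over by padding. Add $d-2$ clusters that are point masses on reserved symbols, with one index for each known cluster and $r$ for each unknown one. The embedded 2-clustering instance keeps at least $2k/d$ indices and $n/2$ symbols.

## 6 Conclusion and Future Work

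Both stages of clustering, in both variants, are governed by the two conditions in (3). The argument leaves the following questions.

- **Logarithmic factors.** They come only from repeating each duel $L$ times. Which of them are necessary?
- **Many clusters.** What is the optimal dependence on $d$? The tournament makes no attempt to minimize it.

## References

- J. Acharya, C. Canonne, Y. Liu, Z. Sun and H. Tyagi. Interactive inference under information constraints. *IEEE Trans. Inf. Theory*, 2022.
- T. Batu, L. Fortnow, R. Rubinfeld, W. Smith and P. White. Testing that distributions are close. *FOCS*, 2000.
- B. Bhattacharya and G. Valiant. Testing closeness with unequal sized samples. *NeurIPS*, 2015.
- I. Diakonikolas and D. Kane. A new approach for testing properties of discrete distributions. *FOCS*, 2016.
- P. Gerber, Y. Han and Y. Polyanskiy. Minimax optimal testing by classification. *COLT*, 2023.
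- P. Gerber and Y. Polyanskiy. Likelihood-free hypothesis testing. *IEEE Trans. Inf. Theory*, 2024.
- O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. In *Computational Complexity and Property Testing*, Springer, 2020.
- D. Huang and S. Meyn. Classification with high-dimensional sparse samples. *ISIT*, 2012.
- Yu. Ingster. Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. *Theory Probab. Appl.*, 1987.
- J. Kübler, W. Jitkrittum, B. Schölkopf and K. Muandet. A witness two-sample test. *AISTATS*, 2022.
- G. Kumar, Y. Pote and J. Scarlett. A distribution testing approach to clustering distributions. arXiv:2512.08376, 2025.
- G. Kumar, Y. Pote and J. Scarlett. Asymmetric likelihood-free hypothesis testing. arXiv:2610.29798, 2026.
- L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inf. Theory*, 2008.

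## Appendix A: Proof of Lemma 2 (Learning a Witness)

Write $\Delta=P-Q$, $R=P+Q$, $b=\min(s,n)$ and $\lambda_x=\mathbb EW_x=1+hQ_x+bP_x$. Since $\sum_x\lambda_x\le3n$, Cauchy–Schwarz gives

$$
\mu:=\sum_x\frac{\Delta_x^2}{\lambda_x}\ge\frac{(2\varepsilon)^2}{3n}\ge\frac{\varepsilon^2}{n}.
$$

Let $Z$ be the difference of the two averages of $f$ in one duel of $P$ against $Q$, so that $P$ wins when $Z>0$.

**Mean.** We have $M:=\mathbb E[Z\mid W]=\sum_x\Delta_x^2/W_x$. By Cauchy–Schwarz,

$$
\mu^2\le M\sum_x\frac{\Delta_x^2W_x}{\lambda_x^2},
$$

and the last sum has expectation $\mu$. Hence $\mathbb E[\mu/M]\le1$, and $\Pr[M\le\beta\mu]\le\beta$ for every $\beta>0$.

**Variance.** For a fixed function $\phi$, the difference between its averages over $u$ samples from $P$ and $u$ samples from $Q$ has variance at most $\frac1u\sum_xR_x\phi(x)^2$. Taking $\phi=f$, $\phi=\Delta/W$ and $\phi=\mathbf 1_{\{x\}}$ in turn gives

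$$
\operatorname{Var}(Z\mid f,W)\le\frac1t\sum_xR_xf(x)^2,
$$

$$
\operatorname{Var}\big(\mathbb E[Z\mid f,W]\,\big|\,W\big)\le\frac1s\sum_x\frac{R_x\Delta_x^2}{W_x^2},\qquad
\mathbb E[f(x)^2\mid W]\le\frac{\Delta_x^2+R_x/s}{W_x^2}.
$$

The variable $W_x-1$ is a sum of independent indicators, so the Chernoff bound gives $\Pr[W_x\le\lambda_x/2]\le e^{-(\lambda_x-1)/8}$. As $W_x\ge1$, it follows that $\mathbb EW_x^{-2}\lesssim\lambda_x^{-2}$. By the law of total variance and $s\ge t$,

$$
\mathbb E(Z-M)^2\lesssim\frac1t\sum_x\frac{R_x\Delta_x^2+R_x^2/s}{\lambda_x^2}
\lesssim\frac{\mu}{bt}+\frac1{hst}.
$$

The last step uses $R_x\le\lambda_x/b$, $\;R_x^2\le8Q_x^2+2\Delta_x^2$, $\;Q_x\le\lambda_x/h$, $\;\lambda_x\ge1$ and $s\ge b$.

By (3), $hst\ge C/\mu^2$. Also $bt\ge Cn/\varepsilon^2\ge C/\mu$: this follows from the first condition in (3) if $b=n$, and from the second if $b=s$. Thus $\mathbb E(Z-M)^2\lesssim\mu^2/C$.

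**Conclusion.** Take $\beta=\delta/8$ and $C$ large. Then

$$
\Pr[Z\le0]\le\Pr[M\le\beta\mu]+\Pr\big[|Z-M|\ge\beta\mu\big]\le\beta+O\Big(\frac1{\beta^2C}\Big)\le\frac\delta4 .
$$

By Markov's inequality, $\Pr[Z\le0\mid f]$ exceeds $1/4$ with probability at most $\delta$. ∎

## Appendix B: Proof of Lemma 4 (The Hard Instance)

**Construction.** Fix an integer $g\ge2$ with $(1-1/g)^2\ge\varepsilon_0$; for $\varepsilon_0=1/4$ one can take $g=2$. Put $\eta=\min(1,4\varepsilon)$ and $\alpha=h/(100gn)$. Split $[n]$ into blocks with sizes in $[g,2g)$, or use a single block if $n<g$. Independently for each block $B$, assign weights to its symbols as follows.

- With probability $\alpha$, the block is *heavy*: $p_x=q_x=1/h$.
- Otherwise it is *light*. Choose $\sigma\in B$ uniformly, let $\xi_x=|B|\mathbf 1\{x=\sigma\}-1$, and set $q_x=1/n$ and $p_x=(1+\eta\xi_x)/n$.

Note that $\sum_{x\in B}\xi_x=0$ and $\mathbb E\xi_x=0$. In particular, $p$ and $q$ have the same total weight $w\ge1$. Let $P=p/w$ and $Q=q/w$. If $h=n$, then $Q$ is uniform.

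**Separation.** By Markov's inequality, with probability at least $0.99$ at most $h/g$ symbols lie in heavy blocks. The heavy weight is then at most $1/g$, and the light weight is at least $1-1/g$. A light block contributes a fraction $\eta(1-1/|B|)$ of its probability mass to $d_{\rm TV}(P,Q)$.

If $n\ge g$, this gives $d_{\rm TV}(P,Q)\ge\eta(1-1/g)^2$. If $n<g$, then $h/g<1$, so the single block is light and $d_{\rm TV}(P,Q)=\eta(1-1/n)$. Both factors multiplying $\eta$ are at least $\max(1/4,\varepsilon)$, which proves part 1.

**Poissonization.** Given $(p,q)$, observe three independent Poisson counts for each symbol $x$. Their means are $10mq_x$, $10sp_x$, and either $10tp_x$ or $10tq_x$, according as $D=P$ or $D=Q$.

A source with budget $u$ then supplies $\mathrm{Poi}(10uw)$ independent samples. This is too few only if $u\ge1$ and $\mathrm{Poi}(10uw)<u$, which by the Chernoff bound has probability at most $e^{-5}<0.01$. So the test in part 2 can be simulated from the counts, and their laws under the two hypotheses are at total variation distance at least $0.07$. By Pinsker's inequality, the divergence of the law under $D=P$ from the law under $D=Q$ satisfies $\mathrm{KL}\gtrsim1$.

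We now rename $10m,10s,10t$ as $m,s,t$. After this, either $h=n$ or $m\le10h$.

**The First Condition.** By convexity, revealing $(p,q)$ can only increase KL. Since $\mathrm{KL}(\mathrm{Poi}(a)\,\|\,\mathrm{Poi}(c))\le(a-c)^2/c$,

$$
1\lesssim\mathrm{KL}\le t\,\mathbb E\sum_x\frac{(p_x-q_x)^2}{q_x}\lesssim t\varepsilon^2 .
$$

**The Second Condition.** We may assume $hst\le n^2/\varepsilon^4$. Put $\gamma=h\eta^2/n^2$. Then $\gamma s\le16/(t\varepsilon^2)\lesssim1$ by the first condition.

The blocks are independent under both hypotheses, so KL is a sum over blocks. Fix a block $B$. Let $\nu$ be the law of its counts when it is heavy. Let $\pi_1$ and $\pi_0$ be their laws when it is light, under $D=P$ and $D=Q$ respectively. The block's two laws are $\alpha\nu+(1-\alpha)\pi_i$ for $i=0,1$. Bounding KL by $\chi^2$, and the denominator from below by $\alpha\nu$, shows that the block contributes at most

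$$
\frac1\alpha\sum\frac{(\pi_1-\pi_0)^2}{\nu}, \tag{5}
$$

where the sum is over count vectors.

We evaluate (5) exactly. Poisson mass functions satisfy

$$
\sum_{y\ge0}\frac{\mathrm{poi}_a(y)\,\mathrm{poi}_{a'}(y)}{\mathrm{poi}_c(y)}=\exp\frac{(a-c)(a'-c)}{c}.
$$

To compute $\sum\pi_i\pi_j/\nu$, let $\xi,\xi'$ be independent copies of the perturbation and apply this identity to each count. For a source with budget $u$, we have $c=u/h$, $a=u(1+\zeta_x)/n$ and $a'=u(1+\zeta'_x)/n$. Here $\zeta$ is $\eta\xi$ if the source is $P$ and zero if it is $Q$, and likewise for $\zeta'$. Since $\zeta$ and $\zeta'$ each sum to zero over $B$, the exponents for this source add up to

$$
uh|B|\Big(\frac1h-\frac1n\Big)^2+\frac{uh}{n^2}\langle\zeta,\zeta'\rangle .
$$

The inner product is present for the source $P$, absent for $Q$, and present for $D$ only when $i=j=1$. Hence

$$
\sum\frac{\pi_i\pi_j}{\nu}=\Lambda\,\psi(s+ijt),
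$$

where

$$
\psi(u)=\mathbb E\,e^{u\gamma\langle\xi,\xi'\rangle},\qquad
\Lambda=\exp\Big((m+s+t)\,h|B|\Big(\frac1h-\frac1n\Big)^2\Big).
$$

So (5) equals $\Lambda\big(\psi(s+t)-\psi(s)\big)/\alpha$.

We have $\Lambda=1$ if $h=n$, and $\Lambda\le e^{60g}$ otherwise. The variable $\langle\xi,\xi'\rangle$ has mean zero and absolute value at most $4g^2$. Thus $\psi'(0)=0$, and since $\gamma s\lesssim1$, we have $\psi''\lesssim\gamma^2$ on $[0,2s]$. It follows that $\psi(s+t)-\psi(s)\lesssim\gamma^2st$. Summing over the at most $n$ blocks,

$$
1\lesssim\mathrm{KL}\lesssim\frac{n\gamma^2st}{\alpha}\lesssim\frac{hst\,\varepsilon^4}{n^2}. \qquad ∎
$$
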